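# A short proof of the Kuznetsov and Westervelt limits for vanishing thermal conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaltenbacher and Thalhammer proved that small solutions of four third-order equations of nonlinear acoustics converge weak\* to solutions of the Kuznetsov or Westervelt equation as the thermal conductivity tends to zero. We give a short, self-contained proof, including existence and the uniform bounds. It uses two constant-coefficient linear estimates, one product estimate and Banach's fixed-point theorem. It also gives uniqueness, strong convergence, and a smallness threshold independent of the time interval.

## 1. The result

### Setting

Let $\Omega\subset\mathbb R^d$, $d\le 3$, be a bounded domain with $C^3$ boundary, and let $0<T\le\infty$. Put
$$V_0=L^2(\Omega),\quad V_1=H^1_0(\Omega),\quad V_2=H^2(\Omega)\cap V_1,\quad V_3=\{u\in V_2:\Delta u\in V_1\},$$
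with norms
$$|u|_0=\|u\|_{L^2},\qquad |u|_1=|\nabla u|_0,\qquad |u|_2=|\Delta u|_0,\qquad |u|_3=|\nabla\Delta u|_0 .$$
By Poincaré's inequality and elliptic regularity, $|\cdot|_j$ is equivalent to the $H^j$ norm on $V_j$. We write $H^kV_j$ for $H^k(0,T;V_j)$, and so on, and $\|\cdot\|$ for the norm of $L^2V_0$. The solution spaces of [KT] are
$$X_0=H^2V_2\cap W^{2,\infty}V_1,\qquad X=X_0\cap W^{1,\infty}V_3 .$$

Fix $b_0,c,q>0$ (called $\nu\Lambda$, $c_0$, $B/A$ in [KT]) and $\sigma_0,\sigma\in\{0,1\}$. For a thermal conductivity $a\in[0,\bar a]$, set
$$\begin{aligned}
\beta_1&=b_0+a(1+q), &\qquad \beta_2&=a\big(b_0+aq+\sigma_0q(b_0-a)\big),\\
\beta_4&=a(1+\sigma_0q)c^2, & \beta_5&=\big(2(1-\sigma)+q\big)/c^2,
\end{aligned}$$
and define the bilinear expression
$$N(u,v)=\beta_5\,u_tv_{tt}+2\sigma\,\nabla u_t\cdot\nabla v .$$
The four choices of $(\sigma_0,\sigma)$ in
$$\psi_{ttt}-\beta_1\Delta\psi_{tt}+\beta_2\Delta^2\psi_t-c^2\Delta\psi_t+\beta_4\Delta^2\psi+\partial_tN(\psi,\psi)=0 \tag{1}$$
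give the Brunnhuber–Jordan and Blackstock–Crighton equations of Kuznetsov and Westervelt type.

The initial data $(\psi_0,\psi_1,\psi_2)\in V_3\times V_3\times V_1$ do not depend on $a$. They are *consistent* if
$$\psi_2-b_0\Delta\psi_1-c^2\Delta\psi_0+\beta_5\psi_1\psi_2+2\sigma\nabla\psi_1\cdot\nabla\psi_0=0. \tag{2}$$
For consistent data, integrating (1) in time gives
$$\begin{aligned}
&\psi_{tt}-b_0\Delta\psi_t-c^2\Delta\psi+N(\psi,\psi)\\
&\qquad-(\beta_1-b_0)\Delta(\psi_t-\psi_1)+\beta_2\Delta^2(\psi-\psi_0)+\beta_4\int_0^t\Delta^2\psi\,ds=0 .
\end{aligned}\tag{3}$$
For $a=0$ the terms in the second line vanish. Then (3) is the Kuznetsov equation ($\sigma=1$) or the Westervelt equation ($\sigma=0$).

Following [KT], a *solution* is a function $\psi\in X$ (or $\psi\in X_0$ if $a=0$) with $\psi(0)=\psi_0$ and $\psi_t(0)=\psi_1$ that satisfies (3) in $H^{-1}(\Omega)$ for almost every $t$. We measure the data by
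$$\delta=|\psi_0|_2+|\psi_1|_2+|\psi_2|_1+\sqrt{\bar a}\,\big(|\psi_0|_3+|\psi_1|_3\big).$$
In Sections 1–4, the constants $C,K,\delta_0$ depend only on $\Omega,b_0,c,q$ and an upper bound for $\bar a$. In particular, they do not depend on $a$ or $T$. Terms with a zero coefficient are understood to be absent.

**Theorem.** *There is $\delta_0>0$ such that the following holds for all consistent data with $\delta\le\delta_0$.*

*(i) For each $a\in[0,\bar a]$ there is exactly one solution $\psi^a$. It satisfies (1), $\psi^a_{tt}(0)=\psi_2$, and*
$$\|\psi^a\|_{X_0}+\|\psi^a_{ttt}\|+\sqrt a\,\|\psi^a\|_{W^{1,\infty}V_3}\le C\delta,\qquad \tfrac12\le 1+\beta_5\psi^a_t\le\tfrac32. \tag{4}$$

*(ii) As $a\to0$,*
$$\|\psi^a-\psi^0\|_{X_0}+\|\psi^a_{ttt}-\psi^0_{ttt}\|\longrightarrow0 .$$

### Previous results

The main theorem of Kaltenbacher and Thalhammer [KT, §4] states that $\psi^a\overset{*}{\rightharpoonup}\psi^0$ in $X_0$, for $T<\infty$ and consistent data. It assumes that a certain quantity $M$ is sufficiently small, uniformly for $a\in(0,\bar a]$. That quantity is at least a constant multiple of
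$$|\psi_0|_3+\big(|\psi_2|_1^2+\beta_2|\psi_1|_3^2+|\psi_1|_2^2\big)^{1/2}.$$
Since $\beta_2\ge ab_0$, taking $a=\bar a$ gives $\delta\le CM$. Since $\beta_2\le Ca$, estimate (4) contains their uniform energy bounds. By uniqueness, their solutions are ours. The theorem above therefore contains theirs.

The proof in [KT] linearises (1) with the variable leading coefficient $1+\beta_5\phi_t$ and derives two levels of weighted energy estimates. It obtains existence from a weak\* version of Schauder's theorem and passes to the limit by compactness. Finally it invokes uniqueness for the limit equations. I know of no other proof; the 2025 survey [K2] refers to [KT] for this limit.

Chen, Ikehata and Palmieri [CIP] obtain the limit, with rates, for a linearised model on $\mathbb R^n$. Well-posedness for fixed $a>0$ is studied in [B, BM, K1].

### What is new

The simplification comes from system (5) below. It writes (3) as a damped wave equation whose source is passed through a heat equation. The heat step is bounded uniformly in $a$ and tends strongly to the identity as $a\to0$. Hence all $\psi^a$, *including $\psi^0$*, are fixed points of contractions on one set, and convergence follows from the triangle inequality. No variable-coefficient estimates, compactness, or prior theory of the limit equations are needed.

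Strong convergence, uniqueness in $X$, and the case $T=\infty$ go beyond [KT].

The ingredients have precedents. The factorisation of the linear part of (1) is noted in [KT], but not used there. Brunnhuber and Meyer [BM] use it for fixed $a>0$. Treating the whole nonlinearity as a perturbation of a constant-coefficient problem follows Meyer and Wilke [MW] and [BM]. The linear estimates and the continuous dependence of fixed points on a parameter are classical, and we include their proofs.

## 2. A heat equation and a wave equation

Put
$$\kappa=a(1+\sigma_0q),\qquad \mu=(1-\sigma_0)q,\qquad b=b_0+\mu\kappa,\qquad W_au=u_{tt}-b\Delta u_t-c^2\Delta u .$$
For both values of $\sigma_0$,
$$\beta_1=\kappa+b,\qquad \beta_2=\kappa b,\qquad \beta_4=\kappa c^2 .$$
Given $\psi\in X$ (or $X_0$ if $a=0$) with initial values $\psi_0,\psi_1$, define
$$z=-\mu\psi_1+\int_0^tW_a\psi\,ds=-\mu\psi_1+(\psi_t-\psi_1)-b\Delta(\psi-\psi_0)-c^2\int_0^t\Delta\psi\,ds .$$
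Since $\beta_1-b_0=\kappa+\mu\kappa$, the expression $z_t-\kappa\Delta z+N(\psi,\psi)$ is exactly the left side of (3). Thus (3) is equivalent to
$$\boxed{\;\begin{aligned}
z_t-\kappa\Delta z&=-N(\psi,\psi), &\qquad z(0)&=-\mu\psi_1,\\
W_a\psi&=z_t, & (\psi,\psi_t)(0)&=(\psi_0,\psi_1),
\end{aligned}\;}\tag{5}$$
where $z$ takes values in $V_1$ if $a>0$.

## 3. Two linear estimates

At each time $t$, write
$$[u]=|u|_2+|u_t|_2+|u_{tt}|_0 .$$
Let $Z$ be the Banach space of those $u\in H^2V_0\cap H^1V_2$ for which $(u,u_t)$ is bounded and continuous in $V_2\times V_1$, with norm
$$\|u\|_Z=\big\|[u]\big\|_{L^2(0,T)}+\sup_t\big(|u|_2+|u_t|_1\big).$$

**Lemma.** *Let $f,g\in L^2V_0$, $z_0,u_1\in V_1$ and $u_0\in V_2$.*

*(a) The Dirichlet problem $z_t-\kappa\Delta z=f$, $z(0)=z_0$, has a unique weak solution, which for $\kappa=0$ means $z=z_0+\int_0^tf\,ds$. It satisfies*
$$\max\Big\{\|z_t\|,\ \sqrt\kappa\,\sup_t|z|_1\Big\}\le\|f\|+\sqrt\kappa\,|z_0|_1. \tag{6}$$
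*If $\kappa\to0$ with $f$ fixed and $z_0$ bounded in $V_1$, then $\|z_t-f\|\to0$.*

*(b) The problem $W_au=g$, $(u,u_t)(0)=(u_0,u_1)$, has a unique solution $u\in Z$, and*
$$\|u\|_Z\le C\big(\|g\|+|u_0|_2+|u_1|_1\big). \tag{7}$$

*(c) If $f\in H^1V_0$ and $z_1:=f(0)+\kappa\Delta z_0\in V_1$, then $z_t$ is the solution in (a) with data $(f_t,z_1)$. If $g\in H^1V_0$, $u_1\in V_2$ and $u_2:=g(0)+b\Delta u_1+c^2\Delta u_0\in V_1$, then $u_t$ is the solution in (b) with data $(g_t,u_1,u_2)$.*

*Proof.* Expand in Dirichlet eigenfunctions, which are orthogonal in every $V_j$. Each coefficient solves a scalar linear ODE. This gives uniqueness, and differentiating the ODEs gives (c). For existence it suffices to prove (6) and (7) for finite sums. Applied to differences of partial sums, these estimates show that the series converge.

Squaring the heat equation gives
$$|z_t|_0^2+|\kappa\Delta z|_0^2+\kappa\frac{d}{dt}|z|_1^2=|f|_0^2,$$
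and (6) follows by integration.

Testing the wave equation with $-\Delta u_t$ and with $-\Delta u$ gives
$$\begin{aligned}
\tfrac12\tfrac{d}{dt}\big(|u_t|_1^2+c^2|u|_2^2\big)+b|u_t|_2^2&=-(g,\Delta u_t),\\
\tfrac{d}{dt}\big((\nabla u_t,\nabla u)+\tfrac b2|u|_2^2\big)+c^2|u|_2^2&=|u_t|_1^2-(g,\Delta u).
\end{aligned}$$
Integrate in time, and use Young's inequality and $b_0\le b\le C$. The first identity bounds $\sup_t(|u_t|_1+|u|_2)$ and $\|\Delta u_t\|$ by the right side of (7). The second then bounds $\|\Delta u\|$, because $|u_t|_1\le C|u_t|_2$. The equation itself bounds $\|u_{tt}\|$. This proves (7).

It remains to prove the limit in (a). By (6), $z_t$ is bounded in $L^2V_0$, and $z_t-f=\kappa\Delta z$ is $O(\sqrt\kappa)$ in $L^\infty H^{-1}$. Hence $z_t\rightharpoonup f$ in the Hilbert space $L^2V_0$. Estimate (6) also gives $\limsup\|z_t\|\le\|f\|$, so the convergence is strong. ∎

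## 4. Proof of the theorem

We use the spaces of the lemma with one more time derivative:
$$Y=\{u:u,u_t\in Z\},\quad \|u\|_Y=\|u\|_Z+\|u_t\|_Z,\qquad F=H^1V_0,\quad \|f\|_F=\|f\|+\|f_t\| .$$
Directly from the definitions,
$$\sup_t\,[u]+\|u\|_{X_0}+\|u_{ttt}\|\le C\|u\|_Y. \tag{8}$$

### Step 1. The linear problem

Let $f\in F$ have the initial value
$$f(0)=f_0:=\psi_2-b_0\Delta\psi_1-c^2\Delta\psi_0 .$$
Solve the two equations in (5) in turn, with $f$ in place of $-N(\psi,\psi)$, and call the result $\psi=S_af$. The initial values in part (c) of the lemma are
$$z_1=f_0-\mu\kappa\Delta\psi_1=\psi_2-b\Delta\psi_1-c^2\Delta\psi_0,\qquad u_2=\psi_2 .$$
Both $z(0)$ and $z_1$ are bounded in $V_1$ uniformly in $a$, and $\sqrt\kappa\,(|z(0)|_1+|z_1|_1)\le C\delta$. Apply (6) to $z$ and $z_t$, and then (7) to $\psi$ and $\psi_t$. We get $S_af\in Y$, $(S_af)_{tt}(0)=\psi_2$, and
$$\|S_af\|_Y+\sqrt\kappa\,\sup_t|z_t|_1\le C\big(\delta+\|f\|_F\big). \tag{9}$$
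The difference of two such solutions has zero initial data, so
$$\|S_af-S_a\tilde f\|_Y\le C\|f-\tilde f\|_F. \tag{10}$$

Now fix $f$ and let $a\to0$. Part (a), applied to $z$ and $z_t$, gives $\|z_t-f\|_F\to0$. The function $v=S_af-S_0f$ has $v(0)=v_t(0)=v_{tt}(0)=0$ and solves
$$W_av=(z_t-f)+\mu\kappa\,\Delta(S_0f)_t .$$
The right side tends to zero in $F$. Applying (7) to $v$ and $v_t$ gives
$$\|S_af-S_0f\|_Y\to0. \tag{11}$$

### Step 2. The product estimate

Since $d\le3$, we have $H^2(\Omega)\subset L^\infty(\Omega)\cap W^{1,4}(\Omega)$. By Hölder's inequality, at almost every time,
$$|N(u,v)|_0\le C|u_t|_2\,[v]\le C[u][v]. \tag{12}$$
Moreover $\partial_tN(u,v)=N(u_t,v)+N(u,v_t)$. By (8), $[u]$ and $[v]$ are bounded in time when $u,v\in Y$, while $[u],[v],[u_t],[v_t]$ are square integrable. Hence
$$\|N(u,v)\|_F\le C\|u\|_Y\|v\|_Y. \tag{13}$$

### Step 3. The fixed points and their limit

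Consider the following closed subset of $Y$, which does not depend on $a$:
$$\mathcal B=\big\{\phi\in Y:\ (\phi,\phi_t,\phi_{tt})(0)=(\psi_0,\psi_1,\psi_2),\ \ \|\phi\|_Y\le r\big\}.$$
For $\phi\in\mathcal B$, the consistency condition (2) says exactly that $-N(\phi,\phi)(0)=f_0$. We may therefore define
$$\Phi_a\phi=S_a\big(-N(\phi,\phi)\big),\qquad 0\le a\le\bar a .$$
By (9), (10) and (13), there is a constant $K$ such that $\|S_0(e^{-t}f_0)\|_Y\le K\delta$ and, for $\phi,\tilde\phi\in\mathcal B$,
$$\|\Phi_a\phi\|_Y\le K(\delta+r^2),\qquad \|\Phi_a\phi-\Phi_a\tilde\phi\|_Y\le Kr\,\|\phi-\tilde\phi\|_Y. \tag{14}$$
Take $r=2K\delta$ and $\delta_0\le1/(4K^2)$, so that $Kr\le\frac12$. The set $\mathcal B$ is nonempty because it contains $S_0(e^{-t}f_0)$. Every $\Phi_a$ maps $\mathcal B$ into itself with Lipschitz constant $\frac12$. Its fixed point $\psi^a$ solves (5), and $\|\psi^a\|_Y\le2K\delta$.

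By the triangle inequality,
$$\|\psi^a-\psi^0\|_Y\le\tfrac12\|\psi^a-\psi^0\|_Y+\|\Phi_a\psi^0-\Phi_0\psi^0\|_Y .$$
The last term tends to zero by (11) with $f=-N(\psi^0,\psi^0)$. Hence $\psi^a\to\psi^0$ in $Y$. By (8), this gives the convergence in (ii).

### Step 4. The fixed point lies in $X$

Let $a>0$, $\psi=\psi^a$ and $h=b\psi_t+c^2\psi$. By (5), $\Delta h=\psi_{tt}-z_t$. So (9) and (13) show that $h$ takes values in $V_3$, with $\sqrt\kappa\,\sup_t|h|_3\le C\delta$. We have
$$\psi(t)=e^{-c^2t/b}\psi_0+\frac1b\int_0^te^{-c^2(t-s)/b}h(s)\,ds,\qquad \psi_t=\frac{h-c^2\psi}{b}.$$
Since $a\le\kappa$, it follows that $\sqrt a\,\|\psi\|_{W^{1,\infty}V_3}\le C\delta$.

By Section 2 and (8), $\psi^a$ is thus a solution for every $a\in[0,\bar a]$, and the first bound in (4) holds. The second holds for small $\delta_0$, because $\|\psi^a_t\|_{L^\infty(\Omega)}\le C|\psi^a_t|_2\le C\delta$. Differentiating (3) gives (1) in $H^{-1}(\Omega)$ for almost every $t$.

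### Step 5. Uniqueness

Let $\tilde\psi$ be any solution, not assumed small, and put $v=\tilde\psi-\psi^a\in X_0\subset Z$. Then $v$ solves (5) with zero initial data and with the source $-N(\tilde\psi,v)-N(v,\psi^a)$ in the heat equation. By (12), this source has $V_0$ norm at most $C(\delta+|v_t|_2)[v]$.

The function $m(\tau)=\max_{[0,\tau]}|v_t|_2$ is continuous, since $v_t\in H^1V_2$, and $m(0)=0$. Estimates (6) and (7) on $(0,\tau)$ give
$$\|v\|_{Z(0,\tau)}\le C\big(\delta+m(\tau)\big)\|v\|_{Z(0,\tau)},$$
with $C$ independent of $\tau$. Decrease $\delta_0$ so that $C\delta_0\le\frac12$. If $m(\tau)<1/(2C)$, then $v=0$ on $[0,\tau]$, and so $m(\tau)=0$. Thus $m$ takes no value in $(0,1/(2C))$. By continuity $m\equiv0$, and hence $v=0$. ∎

## 5. Two remarks

Neither remark is needed for the theorem. In both, $T<\infty$ and the constants may depend on $T$.

**Inconsistent data.** Let $\rho\in V_0$ be the left side of (2). Integrating (1) then gives (3) with $\rho$ on the right. Since $\|\rho\|_F\le C\delta$ for $\delta\le1$, the same proof applies with $\Phi_a\phi=S_a(\rho-N(\phi,\phi))$. This recovers the existence proposition of [KT, §3], which does not assume (2). The limit solves the Kuznetsov or Westervelt equation with source $\rho$. So consistency is also necessary for convergence to the homogeneous equation.

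**A variant that does not factorise.** It is remarked in [KT] that their method also covers $\sigma_0=1$ with $\beta_4$ replaced by $ac^2$. So does ours. Put $c_1^2=c^2/(1+q)$, and use $c_1$ in place of $c$ in $W_a$, $z$, $f_0$ and $h$. The heat equation in (5) then acquires the extra source $(c^2-c_1^2)\Delta\psi$, which we include in $\Phi_a$.

In Step 3, use Bielecki's equivalent norm $\|u\|_*=\sup_\tau e^{-\lambda\tau}\|u\|_{Y(0,\tau)}$. Estimates (9) and (10) hold on every $(0,\tau)$, and
$$\|\Delta u\|_{F(0,\tau)}^2\le2\int_0^\tau\|u\|_{Y(0,s)}^2\,ds\le\lambda^{-1}e^{2\lambda\tau}\|u\|_*^2 .$$
For a fixed large $\lambda$, the new term therefore adds at most $r/4$ to the first bound in (14), and at most $1/4$ to the Lipschitz constant. Steps 3 and 4 go through once $Kr\le\frac14$. In Step 5 the right side gains the term $C\big(\int_0^\tau\|v\|_{Z(0,s)}^2\,ds\big)^{1/2}$. Gronwall's lemma again gives $v=0$ on $[0,\tau]$ whenever $m(\tau)<1/(2C)$.
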